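\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\greedy}{\textsc{Greedy}}
\newcommand{\liq}{\mathcal{F}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\ssum}{\textsc{Subset Sum}}
\newcommand{\eu}{\mathrm{e}}

\title{\bf Greedy Bailouts and Debt Forgiveness\\ in Financial Networks: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banks that owe money to one another form a financial network, whose liquidity is the total amount paid when the debts are cleared. A regulator may raise liquidity by greedily injecting cash into the bank with the highest threat index. Kanellopoulos, Kyropoulou and Zhou showed that the approximation ratio of this policy is at most $3/4$, and exactly $3/4$ under a condition on the budget. We give a short, self-contained proof of their theorem, in which a single summation replaces the construction of worst-case networks. The same summation shows that, with no condition on the budget, the ratio is exactly $1-1/\eu$.

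We also give short proofs of their hardness theorems for optimal bailouts, optimal debt removal, and games in which banks forgive debts strategically. All the reductions start from \ssum.
\end{abstract}

\section{Introduction}
The banks of a financial system are linked by debts. Each bank repays its lenders out of its external assets and the money it collects from its own borrowers. A bank that cannot pay in full defaults and divides what it has among its lenders, possibly after losing a part to default costs. One shortfall can therefore reduce payments far from where it started.

A regulator can use the same effect in reverse, since cash given to a defaulting bank is passed on along its debts. The \emph{threat index} of a bank \citep{demange} is the rate at which such cash increases the total payments, or \emph{liquidity}, of the system. It suggests a greedy policy: fund the bank with the highest index until some default is resolved, recompute the indices, and repeat. Liquidity can also be raised by cancelling debts, and a lender may even profit from cancelling a debt owed to itself. \citet{kkz} study both kinds of intervention, and this paper simplifies their analysis.

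\subsection{Our contribution}
Our main result is a simpler proof of the $3/4$ theorem for the greedy policy \citep[Theorem~3]{kkz}, restated in full as Theorem~\ref{thm:main}. The original proof passes from the given network to an auxiliary network built from the integer and fractional parts of the highest threat index, compares the greedy and optimal policies on the two networks, and expresses the ratio through the auxiliary liabilities. It also uses an upper bound on the optimum that is stated there without proof. We work in the given network only. One summation (Lemma~\ref{lem:gain}) proves both that upper bound and a lower bound on the gain in each greedy round, and the theorem then takes one line of algebra.

The lemma also settles the case that the $3/4$ theorem leaves open: over all budgets, the ratio is exactly $1-1/\eu$ (Theorem~\ref{thm:all}). We are not aware of an earlier proof of this.

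We then reprove the principal hardness results of \citet{kkz}, namely their Theorem~4 on bailouts, Theorem~5 on debt removal, and Theorem~15 on edge-removal games (our Theorems~\ref{thm:cash}, \ref{thm:removal} and~\ref{thm:games}). For the games, our proof works for any fixed default costs $\alpha\in(0,1)$ and $\beta\in[0,1]$, whereas the original lets them shrink with the instance. Our reductions give \NP-hardness in the ordinary sense, which is what these theorems state. The exact-cover reductions used there for Theorems~4a and~5 also give strong \NP-hardness, and ours do not.

\subsection{Related work}
The clearing model is due to \citet{en}, and default costs were added by \citet{rv}. \citet{demange} introduced threat indices as the marginal values of cash and used them to target injections; \citet{li} state the resulting iterative algorithm and compare it with linear programming. Lemma~\ref{lem:gain} is the weak-duality inequality behind Demange's interpretation, and we claim no novelty for that idea. The two estimates compared in Theorem~\ref{thm:main}, and the quadratic that yields $3/4$, already occur in \citet{kkz}. What we change is how they are reached.

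The recursion in Theorem~\ref{thm:all} is the classical one for greedy submodular maximization \citep{nwf,wolsey}. \citet{pk} adapt it to bailouts of fixed sizes, obtaining a network-dependent guarantee for a different greedy algorithm when bailouts are small. Hardness results for bailouts with other objectives appear in \citet{jp}, who reduce from \textsc{Partition}, and in \citet{ew}, who note that optimal bailouts under default costs may be taken to be all-or-nothing.

On the strategic side, \citet{pw} showed that a lender can gain by releasing a debt. Our networks in Theorems~\ref{thm:cash}b--c, \ref{thm:removal} and~\ref{thm:games} adapt those of \citet{kkz}: the star of borrowers from their Theorem~4, the star of lenders from their Theorem~6, and the borrowers with two lenders and the best-response cycle from their Theorem~15. None of their results is assumed.

\section{Preliminaries}
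A \emph{financial network} has banks $v_1,\dots,v_n$. Bank $v_i$ has \emph{external assets} $e_i\ge0$ and owes $l_{ij}\ge0$ to $v_j$; a positive liability is an edge $(v_i,v_j)$. Let $L_i=\sum_j l_{ij}$, and let $\pi_{ij}=l_{ij}/L_i$, or $0$ if $L_i=0$. When $v_i$ pays $p_i$ in total, $v_j$ receives $\pi_{ij}p_i$. The \emph{income} of $v_i$ is $c_i=\sum_j\pi_{ji}p_j$ and its \emph{assets} are $e_i+c_i$. The bank is \emph{solvent} if $e_i+c_i\ge L_i$ and \emph{in default} otherwise.

Given \emph{default costs} $\alpha,\beta\in[0,1]$, the payments are \emph{clearing} if every solvent bank pays $L_i$ and every bank in default pays $\alpha e_i+\beta c_i$. We always use the pointwise greatest clearing payments, which exist by Tarski's fixed point theorem \citep{en,rv}. The \emph{liquidity} is $\liq=\sum_i p_i$.

Unless stated otherwise, $\alpha=\beta=1$. Tarski's theorem then identifies $p$ as the greatest vector satisfying
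\begin{equation}\label{eq:clear}
0\le p_i\le\min\Big\{L_i,\ e_i+\sum_j\pi_{ji}p_j\Big\}\qquad\text{for all } i.
\end{equation}
Raising external assets only relaxes \eqref{eq:clear}, so it never lowers a payment. We refer to this as \emph{monotonicity}.

A \emph{cash injection} $z\ge0$ adds $z_i$ to each $e_i$, and its \emph{gain} $\Delta\liq(z)$ is the resulting increase in liquidity. \textsc{Opt-Cash-Injection} asks for the injection of largest gain subject to a budget $\sum_i z_i\le M$. \textsc{Opt-Debt-Removal} asks for a set of edges whose deletion maximizes liquidity.

Let $D$ be the set of banks in default. The \emph{threat indices} are given by $\mu_i=0$ for $i\notin D$ and
\begin{equation}\label{eq:threat}
\mu_i=1+\sum_{j\in D}\pi_{ij}\mu_j\qquad\text{for } i\in D.
\end{equation}
This system has a unique solution, and $\mu_i\ge1$ on $D$.\footnote{If a nonempty set $C\subseteq D$ owed money only within $C$, we could add to $p$ a small multiple of a stationary distribution of $(\pi_{ij})_{i,j\in C}$ and still satisfy \eqref{eq:clear}, contradicting maximality. So the substochastic matrix $Q=(\pi_{ij})_{i,j\in D}$ has no closed class, and the solution is $\sum_{s\ge0}Q^s\mathbf{1}\ge\mathbf{1}$.}

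\medskip\noindent\textbf{The greedy policy.} \greedy\ runs while some budget remains and some bank is in default. In round $k$ it selects the bank with the highest current threat index, with ties going to the lowest-numbered bank. It finds the least amount $t_k$ whose transfer to this bank makes some defaulting bank solvent, and transfers $t_k$ or the remaining budget, whichever is smaller. Its \emph{approximation ratio} on a class of inputs is the infimum of $\Delta\liq_{\greedy}/\Delta\liq_{OPT}$ over the inputs in the class that have $M>0$ and $D\neq\emptyset$.

\medskip\noindent\textbf{An example.} The following is a stripped-down version of the example in \citet{kkz}. Take four banks with no external assets, unit debts
\[
(v_1,v_2),\quad (v_2,v_4),\quad (v_3,v_1),\quad (v_3,v_4),
\]
and $M=2$. The threat indices are $(2,1,2,0)$. \greedy\ gives $t_1=1$ to $v_1$, which gains $2$ and leaves only $v_3$ in default. It gives the second unit to $v_3$, for a total gain of $3$. Giving both units to $v_3$ instead repays all four debts, for a gain of $4$.

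\medskip\noindent\textbf{Reductions.} In \ssum\ we are given positive integers $x_1,\dots,x_r$ and $t$, and ask whether some subset of the $x_i$ sums to $t$. This problem is \NP-complete \citep{gj}. Since we deal with search and verification problems, \NP-hardness refers to polynomial-time Turing reductions. Default costs are rational.

\section{Computing optimal outcomes}
We first analyze \greedy, and then turn to the hardness of the regulator's problems.

\subsection{Optimal cash injections}
The analysis of \greedy\ rests on the following lemma.

\begin{lemma}\label{lem:gain}
Every injection $z$ satisfies $\Delta\liq(z)\le\sum_i\mu_iz_i$. Equality holds if all banks of $D$ remain in default.
\end{lemma}
\begin{proof}
Let $d_i$ be the increase in $p_i$. By monotonicity, banks outside $D$ still pay in full, so $d_i=0$ for them. A bank $i\in D$ paid exactly its assets before the injection and pays at most its assets afterwards. Hence $d_i-\sum_{j\in D}\pi_{ji}d_j\le z_i$, with equality if it remains in default. Using \eqref{eq:threat} and exchanging the order of summation,
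\[
\Delta\liq(z)=\sum_{j\in D}d_j\Big(\mu_j-\sum_{i\in D}\pi_{ji}\mu_i\Big)
=\sum_{i\in D}\mu_i\Big(d_i-\sum_{j\in D}\pi_{ji}d_j\Big)\le\sum_{i\in D}\mu_iz_i.\qedhere
\]
\end{proof}

Let $m_k\ge1$ be the highest threat index at the start of round $k$, and let $\tau_k\le t_k$ be the amount spent in that round. Applying the lemma to the network at that moment gives two facts.
\begin{itemize}
\item[(A)] No further injection of total size at most $M$ gains more than $m_kM$.
\item[(B)] Round $k$ gains at least $m_k\tau_k$. Indeed, any amount $\tau<\tau_k$ resolves no default, so it gains exactly $m_k\tau$, and by monotonicity $\tau_k$ gains at least as much.
\end{itemize}

\begin{theorem}[{\citealp[Theorem~3]{kkz}}]\label{thm:main}
The approximation ratio of \greedy\ is at most $3/4$. On inputs with $M\le t_1\frac{\mu}{\mu-1}$, where $\mu=m_1$ is the highest initial threat index, it is exactly $3/4$. (For $\mu=1$ there is no restriction on $M$.)
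\end{theorem}
\begin{proof}
The example has ratio $3/4$, and it meets the condition because $\mu=2$, $t_1=1$ and $M=2$.

Now take any input that meets the condition, that is, $t_1/M\ge1-1/\mu$. By (A), the optimum gains at most $\mu M$. \greedy\ is optimal if it makes every bank solvent, and by (B) it is also optimal if $M\le t_1$. Otherwise it spends $t_1$ in the first round and $M-t_1$ in the later ones, so (B) gives
\[
\frac{\Delta\liq_{\greedy}}{\Delta\liq_{OPT}}\ \ge\ \frac{\mu t_1+(M-t_1)}{\mu M}
\ =\ \frac1\mu+\Big(1-\frac1\mu\Big)\frac{t_1}{M}
\ \ge\ \frac1\mu+\Big(1-\frac1\mu\Big)^2
\ =\ \frac34+\Big(\frac1\mu-\frac12\Big)^2.\qedhere
\]
\end{proof}

This proof used (A) only in the first round. Using it in every round gives a guarantee for all budgets.

\begin{theorem}\label{thm:all}
Over all inputs, the approximation ratio of \greedy\ is exactly $1-1/\eu$, however ties are broken.
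\end{theorem}
\begin{proof}
\textbf{Lower bound.} As before, we may assume that \greedy\ spends its whole budget. Let $g_k\ge0$ be the optimal liquidity minus the liquidity after round $k$, so that $g_0=\Delta\liq_{OPT}$. By monotonicity, adding an optimal injection at the start of round $k$ would gain at least $g_{k-1}$. Hence $g_{k-1}\le m_kM$ by (A), and (B) gives
\[
g_k\le g_{k-1}-m_k\tau_k\le g_{k-1}(1-\tau_k/M)\le g_{k-1}\,\eu^{-\tau_k/M}.
\]
The $\tau_k$ sum to $M$, so the final gap is at most $g_0/\eu$.

\medskip\textbf{Upper bound.} Fix an integer $h\ge3$, and let $n_j=h^{h-j+1}(h-1)^{j-1}$ for $j=1,\dots,h+1$. Since $n_j-n_{j+1}=n_j/h$, we have $\frac1h\sum_{i=j}^h n_i=n_j-n_{h+1}$. Take $h$ disjoint paths of unit debts, where the $j$-th starts at a bank $u_j$ and has $n_j$ edges. A new bank $w$ owes $1$ to each $u_j$. One more path, with $n_{h+1}-2$ edges of liability $h$, leads from a new bank $s$ to $w$. There are no external assets, and $M=h$.

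Suppose that \greedy\ has so far given one unit to each of $u_1,\dots,u_{j-1}$, paying off their paths. Then $u_j$ has threat index $n_j$, and $s$ has threat index
\[
(n_{h+1}-2)+1+\frac1h\sum_{i=j}^h n_i=n_j-1.
\]
Every other index is below one of these two, so \greedy\ next gives one unit to $u_j$. Its total gain is therefore $\sum_{j=1}^h n_j=h(n_1-n_{h+1})$. Giving the whole budget to $s$ repays every debt and gains $h(n_1-1)$. The ratio is $\frac{h^h-(h-1)^h}{h^h-1}$, which tends to $1-1/\eu$.
\end{proof}

We close this subsection with the hardness results for cash injections. Part (c) extends the original range $\alpha<1/2$.

\begin{theorem}\label{thm:cash}
Each of the following is \NP-hard:
\begin{enumerate}[label=\alph*),nosep]
\item \textsc{Opt-Cash-Injection} when the payment on every edge must be an integer;
\item \textsc{Opt-Cash-Injection} for any fixed $\alpha\in[0,1)$ and $\beta\in[0,1]$;
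\item finding the least budget that makes a given bank solvent, for the same $\alpha$ and $\beta$.
\end{enumerate}
\end{theorem}
\begin{proof}
We reduce from \ssum, with budget $M=t$.

\medskip\textbf{Integer payments.} After doubling all numbers, we may assume $x_i\ge2$. Let $v_i$ owe $1$ to a bank $A$ and $x_i-1$ to a bank $B$, with no external assets anywhere. The payment $p_i/x_i$ to $A$ is an integer only if $p_i\in\{0,x_i\}$. So the attainable gains are exactly the subset sums that are at most $t$, and the optimum is $t$ precisely on yes-instances.

\medskip\textbf{Default costs.} Let $v_i$ have external assets $x_i$ and owe $2x_i$ to a bank $T$ with no external assets. An injection $z_i$ raises $p_i$ by $\alpha z_i$ if $z_i<x_i$, and by $(2-\alpha)x_i$ otherwise. This increase is at most $(2-\alpha)z_i$, with equality exactly when $z_i\in\{0,x_i\}$. So a gain of $(2-\alpha)t$ is attainable precisely on yes-instances, proving (b).

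For (c), let $T$ owe $\alpha\sum_i x_i+(2-\alpha)t$ to a new bank, so that its shortfall is $(2-\alpha)t$. A unit given directly to $T$ raises its assets by only $1<2-\alpha$. Thus budget $t$ suffices to make $T$ solvent precisely on yes-instances.
\end{proof}

\subsection{Optimal debt removal}
For debt removal, one extra path of two unit debts detects whether a bank pays in full.

\begin{theorem}\label{thm:removal}
\textsc{Opt-Debt-Removal} is \NP-hard for any fixed $\alpha,\beta\in[0,1]$.
\end{theorem}
\begin{proof}
Given a \ssum\ instance, let a bank $v$ have external assets $t+1$, owe $x_i$ to $v_i$ for each $i$, and owe $1$ to a bank $w$. Let $w$ owe $1$ to a further bank. There are no other debts or external assets. Whichever edges are removed, $v$ pays at most $t+1$ and $w$ at most $1$.

Liquidity $t+2$ thus requires that $v$ pay $t+1$ in total and repay $w$ in full. By proportionality, $v$ then repays all its remaining debts in full, so the remaining $x_i$ sum to $t$. Conversely, if we remove just the edges $(v,v_i)$ outside a solution, the liquidity is $t+2$.
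\end{proof}

\section{Forgiving debt as a strategic action}
In an \emph{edge-removal game}, each bank chooses which of its incoming edges to remove, and its utility is its assets once the remaining network has cleared. There are no cash injections here. A \emph{Nash equilibrium} is a pure strategy profile in which no bank can raise its utility by changing its own choice. Throughout this section we fix $\alpha\in(0,1)$, $\beta\in[0,1]$, and an integer $H\ge1/(1-\alpha)$.

\begin{lemma}\label{lem:keep}
Suppose that the network is acyclic, that the edge $(v_i,v_j)$ is the only directed path from $v_i$ to $v_j$, and that $e_i>0$. Then $v_j$ strictly prefers to keep this edge, whichever other edges are removed.
\end{lemma}
\begin{proof}
The edge carries a positive payment when kept, as $\alpha e_i>0$. Removing it affects only the payments of $v_i$ and of banks reachable from $v_i$, and no other borrower of $v_j$ is among them.
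\end{proof}

Given a \ssum\ instance, multiply $x_1,\dots,x_r$ and $t$ by $H$. Then add the number $x_0=t+1$, which belongs to no solution, and put
\[
X=\sum_{i=0}^r x_i,\qquad U=t+\alpha(X-t).
\]
The network $G_0$ has banks $v_0,\dots,v_r$, $S$ and $T$. Each $v_i$ has external assets $x_i$ and owes $x_i$ to each of $S$ and $T$. Bank $T$ owes $t+\alpha(X-t)/2$ to $S$. Neither $S$ nor $T$ has external assets.

\begin{lemma}\label{lem:peak}
Let $T$ keep all its edges in $G_0$. On a yes-instance, the maximum income of $S$ is $U$, and every strategy that attains it forgives a set of banks $v_i$ forming a solution. On a no-instance, the maximum is $U-\alpha/2$, and it is attained by forgiving only $v_0$.
\end{lemma}
\begin{proof}
Let $y$ be the sum of the $x_i$ over the banks $v_i$ that $S$ forgives. A forgiven $v_i$ pays $x_i$ to $T$. Any other $v_i$ defaults and pays $\alpha x_i/2$ to each lender. So $T$ receives $y+\alpha(X-y)/2$, and it is solvent exactly when $y\ge t$.

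If $S$ forgives $T$, its income is at most $\alpha X/2\le U-\alpha/2$. Suppose it does not. For $y\ge t$, its income is
\[
\frac{\alpha(X-y)}{2}+t+\frac{\alpha(X-t)}{2}=U-\frac{\alpha(y-t)}{2}.
\]
For $y<t$, bank $v_0$ is not forgiven, so $y\le t-H$. The income of $S$ is then at most the total paid by the $v_i$, which is
\[
y+\alpha(X-y)=U-(1-\alpha)(t-y)\le U-1.
\]
The claim follows, because $y$ is an integer and forgiving only $v_0$ gives $y=t+1$.
\end{proof}

\begin{theorem}\label{thm:games}
For any fixed $\alpha\in(0,1)$ and $\beta\in[0,1]$, each of the following is \NP-hard in edge-removal games:
\begin{enumerate}[label=\alph*),nosep]
\item deciding whether there is a Nash equilibrium;
\item deciding whether a given profile is a Nash equilibrium, even in games known to have one;
\item finding a best response;
\item finding a profile of maximum liquidity.
\end{enumerate}
\end{theorem}
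\begin{proof}
Part (c) follows from Lemma~\ref{lem:peak}. Part (d) is Theorem~\ref{thm:removal}, since profiles correspond to sets of removed edges.

\medskip\textbf{Verifying an equilibrium.} In $G_0$ only $S$ and $T$ have choices, and by Lemma~\ref{lem:keep} keeping every edge is dominant for $T$. Pairing this with a best response of $S$ gives an equilibrium, so one always exists. By Lemma~\ref{lem:peak}, the profile that removes only $(v_0,S)$ is an equilibrium precisely on no-instances.

\medskip\textbf{Existence of an equilibrium.} Extend $G_0$ by four banks $u$, $R$, $A$ and $B$ as follows.
\begin{itemize}[nosep]
\item Bank $u$ has external assets $1$ and owes $1$ to each of $R$, $S$, $A$ and $B$.
\item Bank $R$ has external assets $H$ and owes $H+\alpha/3$ to $A$.
\item Bank $S$ is given external assets $H$ and owes $H+U$ to $B$.
\end{itemize}
Call $R$ the \emph{intermediary} of $A$, and $S$ the intermediary of $B$. By Lemma~\ref{lem:keep}, the edges $(v_i,T)$, $(u,R)$, $(u,S)$, $(R,A)$ and $(S,B)$ are kept in any best response. The choices of $S$ within $G_0$ do not interact with its income from $u$, so in an equilibrium $S$ attains the maximum of Lemma~\ref{lem:peak}. Fix any such choices. It remains to examine the $2\times2$ game in which $A$ and $B$ each decide whether to forgive $u$; the whole game has an equilibrium exactly when this one does.

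Bank $u$ is always in default. On each remaining edge it pays $\alpha/4$, $\alpha/3$ or $\alpha/2$, according to whether neither, one or both of $A$ and $B$ forgive it. So $R$ is solvent exactly when at least one of them forgives. On a yes-instance $S$ is always solvent, and on a no-instance it is solvent exactly when both forgive.

We claim that each of $A$ and $B$ strictly prefers to forgive $u$ if this rescues its intermediary from default, and strictly prefers not to otherwise. Forgiving gives up a payment of $\alpha/4$ or $\alpha/3$, and raises the intermediary's income by at most $\alpha/6$. Without a rescue, at most this $\alpha/6$ is passed on, so forgiving is a loss. With a rescue, an intermediary that had income $c$ and liability $L>H+c$ now pays $L$ in place of $\alpha H+\beta c$. This increase exceeds $(1-\alpha)H\ge1$, so forgiving is a gain.

Thus $A$ wants to forgive exactly when $B$ does not. On a no-instance, $B$ wants to forgive exactly when $A$ does, so there is no equilibrium. On a yes-instance, $B$ never wants to forgive, and the profile in which $A$ forgives and $B$ does not is an equilibrium.
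\end{proof}

\section{Conclusions}
The $3/4$ theorem follows from one fact about threat indices: they bound the gain of every injection, and they give it exactly until a default is resolved. Applying this fact in every round determines the ratio of \greedy\ for unrestricted budgets. The hardness theorems for bailouts, debt removal and edge-removal games all follow from short reductions from \ssum.

The networks in Theorem~\ref{thm:all} grow quickly with $h$, and it would be interesting to know the ratio of \greedy\ as a function of the number of banks. One may also ask whether a policy that does not know the budget, and never takes money back, can do better than $1-1/\eu$.

\end{document}
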